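\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\A{{\mathbb A}}\def\G{{\mathbb G}}\def\P{{\mathbb P}}
\def\R{{\mathbb R}}\def\Z{{\mathbb Z}}\def\Q{{\mathbb Q}}
\def\cO{{\mathcal O}}\def\cL{{\mathcal L}}\def\cE{{\mathcal E}}
\def\cV{{\mathcal V}}\def\cC{{\mathcal C}}\def\cD{{\mathcal D}}
\def\fp{{\mathfrak p}}\def\fq{{\mathfrak q}}
\def\fa{{\mathfrak a}}\def\fb{{\mathfrak b}}\def\fr{{\mathfrak r}}
\def\Gal{{\rm Gal}}\def\Pic{{\rm Pic}}\def\Sel{{\rm Sel}}
\def\Spec{{\rm Spec}}\def\val{{\rm val}}\def\rk{{\rm rk}}

\begin{document}

\title[Integral points on pencils of tori]
{Linear patterns of primes and integral points on pencils of tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

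\begin{abstract}
Campana's conjecture predicts that integral points are potentially dense
on a variety smoothly fibred over the projective line with tori as
general fibres. We prove this for the complement of the norm divisor
attached to a cover of the line whose monodromy group is an $\ell$-group
and to a line bundle of $\ell$-power order. This includes the complement
of any smooth diagonal curve of bidegree $(n,2)$ in $\P^1\times\P^1$.
We also prove a local-global criterion for integral points on pencils of
Kummer norm equations of any prime degree $\ell$, over any number field
containing the $\ell$-th roots of unity. The proofs rest on Kai's theorem
on prime values of linear forms.
\end{abstract}

\maketitle

\section*{Introduction}

Integral points on a variety over a number field are called potentially
dense if, after a finite extension $k$ of the ground field, some model
over a ring of $S$-integers of $k$ has a Zariski dense set of sections.
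Campana \cite{Cam} conjectured that this holds for all special varieties.
Among these are the varieties with a smooth surjective morphism to $\P^1$
whose general fibre is geometrically a torus. The simplest example is the
complement of a curve of bidegree $(n,2)$ in $\P^1\times\P^1$. In this
note we prove the conjecture for a class of such pencils with arbitrarily
many degenerate fibres.

The usual way to produce integral points, going back to Beukers
\cite{Beu} and to Hassett and Tschinkel \cite{HT}, is to find a
multisection with infinitely many integral points and to move these
points along the fibres by units; see also \cite{LY}. It works well in
logarithmic Kodaira dimension at most zero. With many degenerate fibres
there is no reason for such a multisection to exist. One then has to show
directly that infinitely many fibres have an integral point, which means
that a certain ideal is principal in infinitely many number fields.

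The closest earlier work is that of Harpaz \cite{Har}. He adapted the
descent-fibration method of Swinnerton-Dyer \cite{SD,CSS} to integral
points, and applied it to equations
$F(\lambda,\mu)x^2+G(\lambda,\mu)y^2=1$ over $\Q$, where $FG$ is a product
of rational linear forms satisfying a genericity assumption known as
Condition~(D). His result is unconditional because, as shown in
\cite{HSW}, the theorem of Green, Tao and Ziegler \cite{GT,GTZ} supplies
the primes that the fibration method needs in this situation. Kai
\cite{Kai} has since extended that theorem to number fields, and Koymans
and Pagano \cite{KP} combined his result with descent on elliptic curves.

We go beyond \cite{Har} in two directions. Theorem~\ref{density} gives
potential density without Condition~(D) and without any assumption on the
position or the field of definition of the degenerate fibres. The
monodromy can be any $\ell$-group, and the ideal class that has to be
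killed can have any $\ell$-power order. Theorem~\ref{hasse} gives integral
points over a prescribed ring, for pencils of norm one tori of any prime
degree $\ell$. For $k=\Q$ and $\ell=2$ this second theorem is essentially
Harpaz's, and we claim no novelty in that case.

We do not settle Campana's conjecture for all pencils of tori, nor even
for all curves of bidegree $(n,2)$. Our method controls only the
$\ell$-primary part of the class groups of the fibres, and so it says
nothing when the relevant line bundle has infinite order.

Section~\ref{one} recalls Kai's theorem. In Section~\ref{two} we use it to
find fibres of an $\ell$-cover whose ray class numbers are prime to $\ell$.
Potential density is deduced in Section~\ref{three}. Section~\ref{four} is
devoted to the local-global criterion and to explicit equations.

\section{Prime values of linear forms} \label{one}

Throughout, $\ell$ is a prime and $k$ is a number field. Finite sets of
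places denoted by $S$ or $\Sigma$ always contain the archimedean places,
and $\cO_\Sigma$ is the ring of $\Sigma$-integers. For a multiplicative
group $M$ we write $M/\ell$ for $M/M^\ell$.

The following statement is proved in \cite[\S13]{Kai}. The case $k=\Q$
goes back to \cite[Prop.~1.2]{HSW}.

\begin{theorem}[Kai] \label{kai}
Let $e_1,\ldots,e_r\in\cO_\Sigma$ be distinct. Fix $P_v\in k_v^2$ for each
finite $v\in\Sigma$, and a non-empty open cone in $(k\otimes_\Q\R)^2$.
Then the cone contains a point $(\lambda,\mu)\in\cO_\Sigma^2$, as close as
we wish to each $P_v$, such that the elements $\lambda-e_i\mu$ generate
distinct non-zero prime ideals of $\cO_\Sigma$.
\end{theorem}

Let $L_1,\ldots,L_r\in k[\lambda,\mu]$ be pairwise non-proportional linear
forms. We call $\Sigma$ {\em large} if it contains the places above
$\ell$, the ring $\cO_\Sigma$ is principal, and in suitable coordinates on
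$\cO_\Sigma^2$ each $L_i$ is a unit multiple of $\lambda-e_i\mu$, where
$e_i\in\cO_\Sigma$ and $e_i-e_j\in\cO_\Sigma^*$ for $i\neq j$. Large sets
exist, and a finite set containing a large set is large.

\begin{cor} \label{primes}
Let $\Sigma$ be large. For $v\in\Sigma$ let $P_v\in k_v^2$ be a point at
which no $L_i$ vanishes. Then there is a Zariski dense set of points
$P\in\cO_\Sigma^2$ such that
\begin{enumerate}
\item $P$ lies in a prescribed neighbourhood of $P_v$ for each finite
$v\in\Sigma$;
\item $L_i(P)=L_i(P_v)$ in $k_v^*/\ell$ for all $i$ and all $v\in\Sigma$;
\item $L_1(P),\ldots,L_r(P)$ generate distinct non-zero prime ideals
$\fp_1,\ldots,\fp_r$ of $\cO_\Sigma$.
\end{enumerate}
\end{cor}
{\em Proof.} Condition (2) is open at the finite places and defines an
open cone at infinity, so Theorem~\ref{kai} applies. To avoid a given
curve in $\A^2$, replace the neighbourhood at one finite place by a
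non-empty open subset disjoint from this curve. $\Box$

\medskip

We shall also need a well known consequence of Dirichlet's unit theorem.

\begin{lemma} \label{units}
Let $T$ be a $k$-torus which is split at some place of $S$. If $T$ is
anisotropic over $k$, or if $|S|\geq2$, then every $S$-arithmetic subgroup
of $T(k)$ is Zariski dense in $T$.
\end{lemma}
{\em Proof.} Let $T'$ be the quotient of $T$ by the closure of the
subgroup. The $S$-arithmetic subgroups of $T'$ are finite. Their rank is
$\sum_{v\in S}\rk_{k_v}T'-\rk_kT'$, see \cite[Thm.~5.12]{PR}, and under
our assumptions this is at least $\dim T'$. Hence $T'$ is trivial. $\Box$

\section{Class numbers in the fibres of an $\ell$-cover} \label{two}

The next proposition combines two familiar devices: the study of
$\ell$-class groups of $\ell$-extensions through central extensions, as in
\cite{Fr}, and the prescription of Frobenius elements by congruences, as
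in \cite{Ek}. The point is that when the $L_i(P)$ are prime, every
relevant central extension is a specialisation of one fixed cover.

\begin{prop} \label{class}
Let $U\subset\P^1_k$ be the complement of $r\geq2$ geometric points, and
let $Z\to U$ be a finite \'etale morphism whose geometric monodromy group
$G$ is an $\ell$-group. After replacing $k$ by a finite extension, every
finite set of places $S_0$ is contained in a finite set $S$ with the
following property.

The ring $\cO_S$ is principal, and for infinitely many $t\in U(k)$ each
residue field $K$ of the fibre $Z_t$ satisfies {\rm (a)} and {\rm (b)}
below, where $R_t$ is the set of primes outside $S$ modulo which $t$ meets
$\P^1\setminus U$.
\smallskip

{\rm (a)} Some place of $S$, independent of $K$, splits completely in $K$.

{\rm (b)} There is no cyclic extension $M/K$ of degree $\ell$ which is
split at all places above $S$ and unramified at all places not above $R_t$.
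\end{prop}

{\em Proof. Step} 1. We first choose the field. Enlarge $k$ so that it
contains the $\ell$-th roots of unity, the points of $\P^1\setminus U$ are
the zeros of linear forms $L_1,\ldots,L_r$ over $k$, and $\pi_1(U)$ acts on
a geometric fibre of $Z\to U$ through a surjection $\varphi:\pi_1(U)\to G$.

Up to isomorphism there are finitely many central extensions
$$1\to\Z/\ell\to G'\to G\to1,$$
the split one included. The geometric fundamental group of $U$ is a free
profinite group, so over $\overline k$ the $G$-torsor defined by $\varphi$
lifts to a $G'$-torsor for each of them. These finitely many liftings are
defined over a finite extension of $k$. Thus we can assume that $\varphi$
lifts to a homomorphism $\varphi_{G'}:\pi_1(U)\to G'$ for every $G'$.

{\em Step} 2. Next we choose $S$ and $t$. Enlarge $S_0$ so that it is large
and the pullbacks of all the above torsors extend to \'etale torsors over
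$$\cV=\Spec\,\cO_{S_0}[\lambda,\mu,(L_1\cdots L_r)^{-1}].$$
Let $H$ be a finite quotient of $\pi_1(\cV)$ through which the following
homomorphisms factor: $\varphi$, all the $\varphi_{G'}$, and the Kummer
characters modulo $\ell$ of $L_1,\ldots,L_r$ and of all elements of
$\cO_{S_0}^*$.

By Chebotarev's theorem and the Lang--Weil estimate, for each $h\in H$
there are infinitely many primes $\fq$ such that some point of
$\cV(\cO_{S_0}/\fq)$ has Frobenius conjugate to $h$. Choose one such prime
$\fq_h$ and one such point for each $h$, with the $\fq_h$ pairwise
distinct. Put $S=S_0\cup\{\fq_h:h\in H\}$.

Corollary~\ref{primes} gives a Zariski dense set of $P\in\cO_S^2$ which
reduce to the chosen point modulo each $\fq_h$, and for which the $L_i(P)$
generate distinct primes $\fp_i$ of $\cO_S$. Their images $t\in\P^1(k)$
form an infinite set. Fix one such $P$; then $R_t=\{\fp_1,\ldots,\fp_r\}$.
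Put $\Sigma=S_0\cup R_t$. Since $P$ is integral and the $L_i(P)$ are units
at each $\fq_h$, we have $P\in\cV(\cO_\Sigma)$, and
\begin{equation}
\cO_\Sigma^*\ \text{ is generated by }\ \cO_{S_0}^*,\ L_1(P),\ldots,L_r(P).
\label{gen}
\end{equation}
The point $P$ defines a homomorphism $\Gal(\overline k/k)\to H$ unramified
outside $\Sigma$. Its image meets every conjugacy class, so it is
surjective. Let $\Omega/k$ be the resulting extension with group $H$, and
let $\widetilde K\subset\Omega$ be the subfield with group $G$ over $k$.
Each residue field $K$ of $Z_t$ embeds into $\widetilde K$. The prime
$\fq_h$ with $h=1$ splits completely in $\Omega$, which gives (a).

{\em Step} 3. We claim that
\begin{equation}
\begin{array}{c}
\text{if $k\subset E\subset E'\subset\Omega$ and all places of $E$ above $S$}\\
\text{split completely in $E'$, then $E'=E$.}
\end{array}\label{split}
\end{equation}
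Indeed, any $h\in\Gal(\Omega/E)$ is the Frobenius of a prime of $\Omega$
above $\fq_h$. It lies in a decomposition group for $\Omega/E$ at a place
above $S$, and hence fixes $E'$.

Suppose that $M/K$ contradicts (b), and let $N$ be the Galois closure of
$M\widetilde K$ over $k$. Then $N/\widetilde K$ is an elementary abelian
$\ell$-extension, split at all places above $S$, and $N/k$ is unramified
outside $\Sigma$. By (\ref{split}) we have $M\not\subset\widetilde K$, so
$N\neq\widetilde K$. As $\Gal(N/k)$ is an $\ell$-group, there is an
intermediate field $\widetilde K\subset N'\subset N$, Galois over $k$, such
that $G'=\Gal(N'/k)$ is a central extension of $G$ by $\Z/\ell$.

We now have two liftings of $\Gal(\overline k/k)\to G$ to $G'$: the one
given by $N'$, and the specialisation of $\varphi_{G'}$ at $P$. Both are
unramified outside $\Sigma$, so they differ by a character with values in
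$\Z/\ell$ unramified outside $\Sigma$. Since $\cO_\Sigma$ is principal,
this is the Kummer character of an element of $\cO_\Sigma^*$. By
(\ref{gen}) it factors through $H$, and so does the specialisation of
$\varphi_{G'}$. Therefore $N'\subset\Omega$, and (\ref{split}) gives
$N'=\widetilde K$, a contradiction. $\Box$

\section{Potential density} \label{three}

\subsection{Main result}
Let $C$ be a reduced projective curve over $k$, possibly singular or
reducible, with a finite morphism $\pi:C\to\P^1$ of degree $n\geq2$. Such a
morphism is flat. Let $\cL$ be a line bundle on $C$, so that $\pi_*\cL$ is a
vector bundle of rank $n$. A point of the bundle of lines in $\pi_*\cL$ is
a point $t\in\P^1$ together with a non-zero section of $\cL$ over the
finite scheme $C_t$, taken up to a scalar. We denote by
$$X(C,\cL)\longrightarrow\P^1$$
the open subset where this section generates $\cL|_{C_t}$, that is, the
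complement of the divisor on which its norm vanishes. It is a variety of
dimension $n$, smooth and surjective over $\P^1$. If $C_t$ is \'etale,
then the fibre at $t$ is a torsor under the torus
$R_{C_t/k(t)}(\G_m)/\G_m$. By the monodromy group of $\pi$ we mean the
geometric monodromy group over the locus where $\pi$ is \'etale.

\begin{theorem} \label{density}
Suppose that the monodromy group of $\pi$ is an $\ell$-group and that
$\cL^{\otimes\ell^m}\simeq\pi^*\cO(d)$ for some $m\geq0$ and $d\in\Z$.
Then integral points on $X(C,\cL)$ are potentially dense.
\end{theorem}

{\em Proof.} Choose $U\subset\P^1$, with at least two geometric points
removed, over which $\pi$ is \'etale. Extend $k$ as in
Proposition~\ref{class}, applied to $Z=\pi^{-1}(U)$. For a suitable $S_0$
with $|S_0|\geq2$ the morphism $\pi$ extends to a finite flat morphism
$\cC\to\P^1_{\cO_{S_0}}$, \'etale away from the closure of
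$\P^1\setminus U$, and both $\cL$ and the isomorphism
$\cL^{\otimes\ell^m}\simeq\pi^*\cO(d)$ extend to $\cC$. The construction
of $X(C,\cL)$ then gives a model over $\cO_{S_0}$. Take $S$ and $t$ as in
Proposition~\ref{class}, and regard $t$ as a point of $\P^1(\cO_S)$.

Write $\cC_t=\Spec\,B$. The ring $B$ is an $\cO_S$-order in the product of
the residue fields $K$ of $Z_t$, and it is \'etale away from $R_t$. Hence
its conductor $\mathfrak f$ in the maximal order is supported above $R_t$.
Every class in $\Pic(B)$ is represented by an ideal prime to
$\mathfrak f$, and the ideals generated by elements congruent to $1$
modulo $\mathfrak f$ give the trivial class. Thus $\Pic(B)$ is a quotient
of the product of the ray class groups modulo $\mathfrak f$ of the rings of
$S$-integers of the fields $K$. By class field theory, property (b) implies
that these finite groups have order prime to $\ell$.

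Since $\cO_S$ is principal, the class of $\cL|_{\cC_t}$ in $\Pic(B)$ is
killed by $\ell^m$. It is therefore trivial. Each generator of the
$B$-module $\cL|_{\cC_t}$ gives an $\cO_S$-point of our model above $t$,
and the generators form an orbit of $B^*$. By property (a) and
Lemma~\ref{units}, the group $B^*$ is Zariski dense in $R_{C_t/k}(\G_m)$.
So $\cO_S$-points are Zariski dense in infinitely many fibres of
$X(C,\cL)\to\P^1$, and hence in $X(C,\cL)$. $\Box$

\subsection{Application to ruled surfaces}
A cover of degree $2$ always satisfies the assumption on monodromy
with $\ell=2$.

\begin{cor} \label{ruled}
Let $p:Y\to\P^1$ be a $\P^1$-bundle over $k$, and let $C\subset Y$ be a
reduced curve which is finite of degree $2$ over $\P^1$. Suppose that the
class of $\cO_Y(C)|_C$ in $\Pic(C)/p^*\Pic(\P^1)$ has order a power of $2$.
Then integral points on $Y\setminus C$ are potentially dense.
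\end{cor}

{\em Proof.} Choose a line bundle $\cO_Y(1)$ of degree $1$ on the fibres,
extending $k$ if necessary, and put $\cE=p_*\cO_Y(1)$ and
$\cL=\cO_Y(1)|_C$. The bundle $\cO_Y(1)(-C)$ has degree $-1$ on the
fibres, so restriction gives $\cE\simeq p_*\cL$. A line in $\cE_t$ is
spanned by a section of $\cO_Y(1)$ on $Y_t$, which has a single zero. This
identifies the bundle of lines in $\cE$ with $Y$, and $X(C,\cL)$ with
$Y\setminus C$. Finally, $\cO_Y(C)|_C$ equals $\cL^{\otimes2}$ modulo
$p^*\Pic(\P^1)$. We conclude by Theorem~\ref{density}. $\Box$

\begin{cor} \label{diag}
Let $F,G\in\overline\Q[\lambda,\mu]$ be forms of degree $n\geq1$ such that
$FG$ has no repeated factor. Then integral points are potentially dense on
the complement in $\P^1\times\P^1$ of the curve
$$F(\lambda,\mu)x^2+G(\lambda,\mu)y^2=0.$$
\end{cor}

{\em Proof.} The curve is smooth. On it, $x^2$ and $G$ have the same divisor
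of zeros, so $\cO(0,2)$ and $\cO(n,0)$ have isomorphic restrictions. Now
apply Corollary~\ref{ruled}. $\Box$

\medskip

\noindent{\bf Remarks}. (1) If $C$ in Corollary~\ref{ruled} is smooth and
geometrically connected of genus $g$, then $K_Y+C$ is $g-1$ times the class
of a fibre. Thus $Y\setminus C$ has logarithmic Kodaira dimension $1$ as
soon as $g\geq2$. Every hyperelliptic curve occurs, together with any point
of $2$-power order on its Jacobian. In Corollary~\ref{diag} we have $g=n-1$.

(2) If $\cL$ is represented by a divisor supported on two fibres, then
there is a section over $\G_m$, and potential density is elementary. This
always happens geometrically when $g\leq2$. The interest of the corollaries
lies in the case $g\geq3$.

\section{Kummer norm equations} \label{four}

We now keep $k$ and $S$ fixed, and assume that $k$ contains the $\ell$-th
roots of unity. Fixing a primitive one, we regard the Hilbert symbols
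$(\ ,\ )_v$ as taking values in $\Z/\ell$. We write $\langle\ \rangle$ for
the subgroup generated modulo $\ell$-th powers.

\subsection{A local-global criterion}
Let $F,G\in\cO_S[\lambda,\mu]$ be forms of degrees divisible by $\ell$.
Assume that
$$F=a\prod_{i\in I}L_i,\qquad G=b\prod_{i\in J}L_i,\qquad
I\sqcup J=\{1,\ldots,r\},\quad r>0,$$
where $a,b\in k^*$ and the $L_i$ are pairwise non-proportional linear
forms over $k$. Put $D=FG$ and $\theta^\ell=D$. The norm
$N(Fx_0+x_1\theta+\cdots+x_{\ell-1}\theta^{\ell-1})$ is divisible by $F$ as
a polynomial. Let $X\subset\A^{\ell+2}_{\cO_S}$ be the hypersurface
\begin{equation}
F^{-1}N(Fx_0+x_1\theta+\cdots+x_{\ell-1}\theta^{\ell-1})=1. \label{eqX}
\end{equation}
For $\ell=2$ and $\ell=3$ this equation reads
$$Fx_0^2-Gx_1^2=1,\qquad
F^2x_0^3+Gx_1^3+FG^2x_2^3-3FGx_0x_1x_2=1.$$

Let $\Gamma\subset k(\lambda,\mu)^*/\ell$ be the group of classes
$\gamma=c\prod L_i^{n_i}$ with $c\in k^*$ and $\sum n_i\equiv0\bmod\ell$.
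For each sign, define $\partial_i^\pm\gamma\in k^*/\ell$ as the value of
$\gamma\cdot(\pm D)^{-n_i}$ at a non-zero point of the line $L_i=0$.
Put $\epsilon_i=\partial_i^-F$. We use the following form of the condition
from \cite{CSS,Har}.

\medskip

{\bf Condition (D)}. {\em For each sign, if $\gamma\in\Gamma$ satisfies
$\partial_i^\pm\gamma\in\langle\epsilon_i\rangle$ for all $i$, then
$\gamma\in\langle F,\pm D\rangle$.}

\begin{theorem} \label{hasse}
Assume Condition {\rm (D)}. Suppose that for every place $v$ we are given
a point of $X(k_v)$, integral if $v\notin S$, whose image $P_v\in k_v^2$
satisfies $D(P_v)\neq0$. Suppose also that
\smallskip

{\rm (a)} $\val_v(D(P_v))\leq1$ for $v\notin S$, with equality if $v$
divides $\ell$;

{\rm (b)} $\sum_v(\epsilon_i,L_i(P_v))_v=0$ for $i=1,\ldots,r$;

{\rm (c)} $D(P_v)$ is an $\ell$-th power for some $v\in S$;

{\rm (d)} $F(P_v)\notin\langle D(P_v)\rangle$ for some $v$ which is in $S$
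or divides $\ell$.
\smallskip

\noindent Then $X(\cO_S)$ is Zariski dense in $X_k$.
\end{theorem}

Condition (b) is the vertical Brauer--Manin condition. We shall see that
the sums in it are finite.

\subsection{A single fibre}
Let $d\in k_v^*$. If $v\notin S$, assume that $\val_v(d)\in\{0,1\}$, and
that $\val_v(d)=1$ when $v$ divides $\ell$. If $v\in S$ or $\val_v(d)=1$,
let $W_v^+(d)=\langle d\rangle\subset k_v^*/\ell$, and let $W_v^-(d)$ be the
group of classes of norms from $k_v[\theta]/(\theta^\ell-d)$. Otherwise let
both $W_v^\pm(d)$ be the group of classes of units. In all cases $W_v^+(d)$
and $W_v^-(d)$ are exact annihilators under the Hilbert symbol. If
$v\notin S$ is prime to $\ell$ and $\val_v(d)=1$, then
$W_v^\pm(d)=\langle\pm d\rangle$.

For $d\in\cO_S$ satisfying these assumptions at every place, put
$$\Sel^\pm(d)=\{x\in k^*/\ell:\ x\in W_v^\pm(d)\ \text{for all }v\}.$$
The following lemma is a form of classical genus theory.

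\begin{lemma} \label{fibre}
Let $d=fg$ be as above, with $f,g\in\cO_S$, and assume that
$K=k[\theta]/(\theta^\ell-d)$ is a field.
\smallskip

{\rm (i)} $\dim\Sel^-(d)-\dim\Sel^+(d)$ is the number of places of $S$
that split in $K$.

{\rm (ii)} If $\Sel^+(d)=\langle d\rangle$ and $f$ is a local norm from $K$
everywhere, then the ideal $\fa=(f,\theta)$ of $\cO_S[\theta]$ has a
generator of norm $f$.
\end{lemma}

{\em Proof.} Let $R$ consist of $S$ and the primes dividing $d$. It contains
the places above $\ell$, so $\sum_{v\in R}\dim(k_v^*/\ell)=2|R|$. By the
Greenberg--Wiles formula \cite[Thm.~8.7.9]{NSW}, the difference in (i) is
$\sum_{v\in R}(\dim W_v^-(d)-1)$. Here $W_v^-(d)$ has codimension $0$ if
$v$ splits, and $1$ otherwise. This gives (i).

For (ii), note that $\cO_S[\theta]$ is the ring of $S$-integers of $K$. The
ideal $\fa$ is a product of ramified primes, and its norm is $(f)$. Let
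$\sigma$ generate $\Gal(K/k)$. Let $\mathcal H$ be the group of fractional
ideals of norm $1$, modulo those generated by elements of norm $1$. It is
finite, because the kernel of its map to the class group is a subquotient
of $\cO_S^*/\ell$. By Hasse's norm theorem we have $f=N(z)$ with $z\in K^*$.
The class of $z^{-1}\fa$ in $\mathcal H$ is killed by $1-\sigma$, and we
need to prove that it is trivial. So it is enough to show that $1-\sigma$
is surjective on $\mathcal H$.

Any ideal of norm $1$ can be written as $\fb^{1-\sigma}$. Take an id\`ele
$\alpha$ with $\alpha_v=1$ for $v\in R$ and
$\val_v(\alpha_v)=\val_v(N\fb)$ for $v\notin R$. Each $\alpha_v$ is a local
norm, so $\alpha$ is orthogonal to $d$. By class field theory $\Sel^+(d)$
is the character group of the quotient of the id\`ele class group by the
id\`eles whose classes lie in all the $W_v^-(d)$. Hence there is $c\in k^*$
with $c/\alpha_v\in W_v^-(d)$ for all $v$. Then $c$ is a local norm
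everywhere, so $c=N(y)$ for some $y\in K^*$.

The valuations of $N(y^{-1}\fb)$ outside $R$ are divisible by $\ell$. Thus
$N(y^{-1}\fb)=N\fr$, where $\fr$ is a product of powers of ramified primes
and of an ideal coming from $k$. The ideal $y^{-1}\fb\fr^{-1}$ has norm
$1$. Since $\fr^{1-\sigma}=1$, its image under $1-\sigma$ has the same class
in $\mathcal H$ as $\fb^{1-\sigma}$. $\Box$

\subsection{Proof of Theorem~\ref{hasse}}
The plan is that of \cite{CSS,Har}: we express the Selmer groups of a fibre
in terms of local data, and then shrink them by adding primes.

{\em Step} 1. Choose a large set $\Sigma_0\supset S$ with
$a,b\in\cO_{\Sigma_0}^*$. After rescaling the $L_i$, which does not affect
(b), we can use coordinates on $\cO_{\Sigma_0}^2$ in which
$L_i=\lambda-e_i\mu$. Integrality at the places of $\Sigma_0\setminus S$
will always refer to the original coordinates.

Let $v\notin\Sigma_0$, and let $P\in\cO_v^2$ satisfy
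$\val_v(D(P))=\val_v(L_i(P))=1$. Then $P$ reduces to a non-zero point of the
line $L_i=0$, so
\begin{equation}
\gamma(P)=(\pm D(P))^{n_i}\,\partial_i^\pm\gamma\quad
\text{in }k_v^*/\ell,\qquad \gamma\in\Gamma. \label{loc}
\end{equation}
In particular, $F(P)$ is a local norm if and only if $\epsilon_i$ is an
$\ell$-th power in $k_v$. It follows that the places outside $\Sigma_0$
contribute zero to (b).

For $\Sigma\supset\Sigma_0$ let $\Gamma_\Sigma$ be the group of
$\gamma\in\Gamma$ with $c\in\cO_\Sigma^*$. Given a family
$\cD=(P_v)_{v\in\Sigma}$ with $D(P_v)\neq0$, put
$$\rho_i^\pm(\gamma)=\sum_{v\in\Sigma}(\partial_i^\pm\gamma,L_i(P_v))_v,
\qquad\gamma\in\Gamma_\Sigma.$$
We call $\cD$ {\em admissible} if it extends the given family on
$\Sigma_0$, each $P_v$ with $v\notin S$ is integral and satisfies (a), each
$F(P_v)$ is a local norm, and $\rho_i^-(F)=0$ for all $i$. The given family
on $\Sigma_0$ is admissible.

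For an admissible $\cD$ define $\Sel^\pm(\cD)$ as the group of
$\gamma\in\Gamma_\Sigma$ such that
$$\gamma(P_v)\in W_v^\pm(D(P_v))\ \text{ for all }v\in\Sigma,\qquad
\rho_1^\pm(\gamma)=\cdots=\rho_r^\pm(\gamma).$$
We have $D\in\Sel^+(\cD)$, and $F\notin\Sel^+(\cD)$ by (d).

{\em Step} 2. We realise an admissible $\cD$ by a global fibre. Choose a
principal prime $w=(\varpi)$ of the ring of integers of $k$, outside
$\Sigma$, with $\varpi$ an $\ell$-th power at every place of $\Sigma$. By
reciprocity, all elements of $\cO_\Sigma^*$ are $\ell$-th powers at $w$.
Take a unit $\eta\in\cO_w^*$ which is not an $\ell$-th power, and put
$P_w=((e_1+\varpi)\eta,\eta)$. In $k_w^*/\ell$ we have
\begin{equation}
L_1(P_w)=\varpi\eta,\qquad L_i(P_w)=\eta\ \ (i>1),\qquad
\pm D(P_w)=\varpi. \label{atw}
\end{equation}

Apply Corollary~\ref{primes} to $\Sigma\cup\{w\}$. We obtain a Zariski dense
set of points $P\in\cO_S^2$. Fix one, with its primes $\fp_i$, and put
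$d=D(P)$. This element has valuation $1$ at $w$ and at the $\fp_i$, and is a
unit at all other places outside $\Sigma$. For $v\notin\Sigma_0$ and a unit
$u$ at $v$, let $\chi_v(u)$ be the Hilbert symbol of $u$ with a uniformiser.
It vanishes if and only if $u$ is an $\ell$-th power. Reciprocity for the
pairs $(\partial_i^\pm\gamma,L_i(P))$ and $(\varpi,L_i(P))$ gives
\begin{equation}
\chi_{\fp_i}(\partial_i^\pm\gamma)=-\rho_i^\pm(\gamma)
\quad(\gamma\in\Gamma_\Sigma),\qquad
\chi_{\fp_i}(\varpi)=\kappa, \label{rec}
\end{equation}
where $\kappa=-(\varpi,\eta)_w$ is non-zero and does not depend on $i$.
For $i=1$ we used $(\varpi,\varpi)_w=(\varpi,-1)_w=0$.

Since $\cO_\Sigma$ is principal, an element of $\Sel^\pm(d)$ can be written
uniquely, modulo $\ell$-th powers, as $\varpi^m\gamma(P)$, where
$\gamma=c\prod L_i^{n_i}$ and $c\in\cO_\Sigma^*$. By (\ref{atw}), the local
condition at $w$ says exactly that $\sum n_i\equiv0\bmod\ell$, that is,
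$\gamma\in\Gamma_\Sigma$. The condition at $v\in\Sigma$ is
$\gamma(P_v)\in W_v^\pm(D(P_v))$. By (\ref{loc}) and (\ref{rec}), the
condition at $\fp_i$ is $m\kappa=\rho_i^\pm(\gamma)$. We thus get
isomorphisms
\begin{equation}
\Sel^\pm(\cD)\simeq\Sel^\pm(d),\qquad
\gamma\mapsto\varpi^{\rho_1^\pm(\gamma)/\kappa}\,\gamma(P). \label{iso}
\end{equation}
As $\rho_i^-(F)=0$, the element $F(P)$ lies in $\Sel^-(d)$, so it is a local
norm everywhere. By Lemma~\ref{fibre}~(i) and assumption (c),
\begin{equation}
\dim\Sel^-(\cD)-\dim\Sel^+(\cD)\ \text{ is positive and independent of }\cD.
\label{diff}
\end{equation}

{\em Step} 3. We study the effect of one more prime. Fix $i$, and let
$\fq\notin\Sigma$ be a prime at which $\epsilon_i$ is an $\ell$-th power.
Choose $P_\fq\in\cO_\fq^2$ with
$\val_\fq(D(P_\fq))=\val_\fq(L_i(P_\fq))=1$. Adding it to $\cD$ gives an
admissible family $\cD'$. For $\gamma\in\Gamma_\Sigma$, passing from $\cD$
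to $\cD'$ adds $\chi_\fq(\partial_i^\pm\gamma)$ to $\rho_i^\pm(\gamma)$ and
does not change $\rho_j^\pm(\gamma)$ for $j\neq i$. By (\ref{loc}) we obtain
\begin{equation}
\Sel^\pm(\cD')\cap\Gamma_\Sigma=
\{\gamma\in\Sel^\pm(\cD):\ \chi_\fq(\partial_i^\pm\gamma)=0\}. \label{cap}
\end{equation}
We claim, for either choice of signs, that
\begin{equation}
\chi_\fq(\partial_i^\mp\gamma)\neq0\ \text{ for some }\gamma\in\Sel^\mp(\cD)
\quad\Longrightarrow\quad\Sel^\pm(\cD')\subset\Gamma_\Sigma. \label{key}
\end{equation}

Put $\beta=\chi_\fq(\partial_i^\mp\gamma)$, and let $\rho$ be the common
value of the $\rho_j^\mp(\gamma)$ for $\cD$. Apply Step~2 to $\cD'$, and put
$x=\varpi^{\rho/\kappa}\gamma(P)$. Then $x\in W_v^\mp(d)$ for every $v$
other than $\fq$ and $\fp_i$. At these two places $x$ is a power of $\mp d$
times a unit $u$, with $\chi_\fq(u)=\beta$ and $\chi_{\fp_i}(u)=-\beta$,
respectively.

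Let $\delta=c\prod L_j^{n_j}$ be an element of $\Sel^\pm(\cD')$, and let
$y\in\Sel^\pm(d)$ be its image under (\ref{iso}). At $\fq$ and at $\fp_i$
the class of $y$ is a power of $\pm d$. Since $(\mp d,\pm d)_v=0$,
reciprocity gives
$$0=\sum_v(x,y)_v=\beta\,\val_\fq(y)-\beta\,\val_{\fp_i}(y)
=\beta\,\val_\fq(c).$$
Hence $\delta\in\Gamma_\Sigma$, which proves (\ref{key}).

{\em Step} 4. Choose an admissible $\cD$ with $\dim\Sel^+(\cD)$ minimal.
Suppose that $\Sel^+(\cD)$ contains some $\delta\notin\langle D\rangle$.
Since $F\notin\Sel^+(\cD)$, we have $\delta\notin\langle F,D\rangle$. By
Condition~(D), $\partial_i^+\delta\notin\langle\epsilon_i\rangle$ for some
$i$. Chebotarev's theorem gives a prime $\fq\notin\Sigma$ at which
$\epsilon_i$ is an $\ell$-th power and $\partial_i^+\delta$ is not. Form
$\cD'$ as in Step~3. By (\ref{key}) and (\ref{cap}) we have
$\Sel^-(\cD')\subset\Sel^-(\cD)$. In view of (\ref{diff}) and minimality,
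$$\dim\Sel^+(\cD')=\dim\Sel^+(\cD)\geq2.$$
By (\ref{cap}), the subgroup $\Sel^+(\cD')\cap\Gamma_\Sigma$ has smaller
dimension. Hence there is $\delta'\in\Sel^+(\cD')$ whose constant factor has
valuation prime to $\ell$ at $\fq$. The same is then true of
$\partial_j^+\delta'$, so $\partial_j^+\delta'\notin\langle\epsilon_j\rangle$
for {\em every} $j$.

By (\ref{diff}) we have $\dim\Sel^-(\cD')\geq3$. Condition~(D) thus gives
$\gamma\in\Sel^-(\cD')$ and an index $j$ with
$\partial_j^-\gamma\notin\langle\epsilon_j\rangle$. A group is not the union
of two proper subgroups, so by Kummer theory and Chebotarev's theorem there
is a new prime at which $\epsilon_j$ is an $\ell$-th power, while neither
$\partial_j^-\gamma$ nor $\partial_j^+\delta'$ is. Add it to $\cD'$, with the
index $j$, to get $\cD''$. By (\ref{key}) and (\ref{cap}), the group
$\Sel^+(\cD'')$ is contained in $\Sel^+(\cD')$ and does not contain
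$\delta'$. This contradicts minimality.

Therefore $\Sel^+(\cD)=\langle D\rangle$. For each point $P$ given by Step~2,
Lemma~\ref{fibre}~(ii) provides an element of norm $f=F(P)$ in
$$(f,\theta)=\cO_Sf\oplus\cO_S\theta\oplus\cdots\oplus\cO_S\theta^{\ell-1}.$$
This is a point of $X(\cO_S)$ above $P$. By (c) and Lemma~\ref{units}, its
multiples by the $S$-units of norm $1$ are Zariski dense in the fibre. The
points $P$ are Zariski dense in $\A^2$, and $D\neq0$ is a dense open subset
of $X_k$, so the proof is complete. $\Box$

\subsection{Explicit equations}
When the roots of $D$ are in general position, the global assumptions of
Theorem~\ref{hasse} can be dropped.

\begin{cor} \label{explicit}
Let $a,b\in\cO_S$ and $L_i=\lambda-e_i\mu$ with $e_i\in\cO_S$, and assume
that $I$ and $J$ are non-empty. Suppose that for each pair $\{i,j\}$ there
is a prime $\fq_{ij}\notin S$ which divides $e_i-e_j$ exactly once, and
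divides neither $\ell ab$ nor the difference for any other pair. Suppose
also that at the places which are in $S$ or divide $\ell ab$ there are
local points as in Theorem~\ref{hasse} satisfying {\rm (a)}, {\rm (c)} and
{\rm (d)}. Then $X(\cO_S)$ is Zariski dense in $X_k$.
\end{cor}

{\em Proof.} We first check Condition~(D). Note that $|I|,|J|\geq\ell\geq2$.
Put $f_i=1$ for $i\in I$ and $f_i=0$ for $i\in J$. Modulo $\ell$, the
valuation of $\partial_h^\pm\gamma$ at $\fq_{ij}$ is $\val_{\fq_{ij}}(c)$ if
$h\notin\{i,j\}$, and $\val_{\fq_{ij}}(c)+n_j-n_i$ if $h=i$. In particular,
at this prime $\epsilon_i$ has valuation $f_j-f_i$, and $\epsilon_h$ has
valuation $0$ for $h\notin\{i,j\}$.

Suppose that $\partial_h^\pm\gamma\in\langle\epsilon_h\rangle$ for all $h$.
Then $\val_{\fq_{ij}}(c)\equiv0$, and $n_i\equiv n_j$ whenever $f_i=f_j$.
So $\gamma$ is a constant $c'$ times an element of $\langle F,\pm D\rangle$.
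For $j\in J$ we have $\partial_j^\pm F=\epsilon_j$, hence
$c'\in\langle\epsilon_j\rangle$. The valuations just computed show that two
of these groups intersect trivially. Thus $c'=1$ in $k^*/\ell$, as required.

At all remaining places take $P_v=(1,0)$. There $F(P_v)$ and $D(P_v)$ are
units and $v$ is prime to $\ell$, so the fibre has an integral point. Let
$\rho_i$ be the $i$-th sum in (b). We have $\sum\rho_i=0$. Indeed, take $P$
from Corollary~\ref{primes} for a sufficiently large $\Sigma$. The symbol
$(F(P),D(P))_v$ vanishes except at the $\fp_i$, where by (\ref{loc}) and
reciprocity it equals $\chi_{\fp_i}(\epsilon_i)=-\rho_i$.

For $i\in I$ and $j\in J$ we can replace the point at $\fq_{ij}$ by
$(\eta,0)$, where $\eta$ is any unit. This adds an arbitrary element of
$\Z/\ell$ to $\rho_j$, subtracts it from $\rho_i$, and leaves the other sums
unchanged. Such modifications generate the space of vectors with sum zero.
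So we can arrange (b), and Theorem~\ref{hasse} applies. $\Box$

\medskip

For example, let $\ell$ be odd, let $k=\Q(\zeta)$ with $\zeta$ a primitive
$\ell$-th root of unity, and let $S$ consist of the archimedean places. Take
$a=\zeta$ and $b=1-\zeta$, and choose the $e_i$ as in
Corollary~\ref{explicit}, which is possible by the Chinese remainder theorem.
Condition (c) holds at any complex place. At the place $v$ above $\ell$ take
$P_v=(1,0)$. Then $\val_v(ab)=1$ and $(a,ab)_v=0$, so the unit $a$ is the
norm of a unit and the fibre has an integral point. Condition (d) holds
because $\zeta$ is not an $\ell$-th power in $k_v$. Thus (\ref{eqX}) has a
Zariski dense set of solutions in $\Z[\zeta]$, however large the degrees of
$F$ and $G$ are.

\begin{thebibliography}{99}

\bibitem{Beu} F. Beukers, Ternary form equations.
{\em J. Number Theory} {\bf 54} (1995), 113--133.

\bibitem{Cam} F. Campana, Orbifoldes g\'eom\'etriques sp\'eciales et
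classification bim\'eromorphe des vari\'et\'es k\"ahl\'eriennes compactes.
{\em J. Inst. Math. Jussieu} {\bf 10} (2011), 809--934.

\bibitem{CSS} J.-L. Colliot-Th\'el\`ene, A.N. Skorobogatov and
P. Swinnerton-Dyer, Hasse principle for pencils of curves of genus one whose
Jacobians have rational $2$-division points.
{\em Invent. Math.} {\bf 134} (1998), 579--650.

\bibitem{Ek} T. Ekedahl, An effective version of Hilbert's irreducibility
theorem. In: {\em S\'eminaire de Th\'eorie des Nombres, Paris 1988--1989},
Progr. Math. {\bf 91}, Birkh\"auser, 1990, 241--249.

\bibitem{Fr} A. Fr\"ohlich, {\em Central extensions, Galois groups, and ideal
class groups of number fields}. Contemp. Math. {\bf 24}, Amer. Math. Soc., 1983.

\bibitem{GT} B. Green and T. Tao, Linear equations in primes.
{\em Ann. of Math.} {\bf 171} (2010), 1753--1850.

\bibitem{GTZ} B. Green, T. Tao and T. Ziegler, An inverse theorem for the
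Gowers $U^{s+1}[N]$-norm. {\em Ann. of Math.} {\bf 176} (2012), 1231--1372.

\bibitem{Har} Y. Harpaz, Integral points on log K3 surfaces.
{\em J. Eur. Math. Soc.} {\bf 21} (2019), 627--664.

\bibitem{HSW} Y. Harpaz, A.N. Skorobogatov and O. Wittenberg, The
Hardy--Littlewood conjecture and rational points.
{\em Compos. Math.} {\bf 150} (2014), 2095--2111.

\bibitem{HT} B. Hassett and Yu. Tschinkel, Density of integral points on
algebraic varieties. In: {\em Rational points on algebraic varieties},
Progr. Math. {\bf 199}, Birkh\"auser, 2001, 169--197.

\bibitem{Kai} W. Kai, Linear patterns of prime elements in number fields.
arXiv:2306.16983.

\bibitem{KP} P. Koymans and C. Pagano, Hilbert's tenth problem via additive
combinatorics. arXiv:2412.01768.

\bibitem{LY} A. Levin and Y. Yasufuku, Integral points and orbits of
endomorphisms on the projective plane.
{\em Trans. Amer. Math. Soc.} {\bf 371} (2019), 971--1002.

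\bibitem{NSW} J. Neukirch, A. Schmidt and K. Wingberg,
{\em Cohomology of number fields}. Second edition, Springer, 2008.

\bibitem{PR} V. Platonov and A. Rapinchuk,
{\em Algebraic groups and number theory}. Academic Press, 1994.

\bibitem{SD} P. Swinnerton-Dyer, Rational points on certain intersections of
two quadrics. In: {\em Abelian varieties (Egloffstein, 1993)}, de Gruyter,
1995, 273--292.

\end{thebibliography}

\end{document}
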